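# Thick subcategories of Cohen–Macaulay modules over Gorenstein rings of codimension three and four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takahashi classified the thick subcategories of the stable category of Cohen–Macaulay modules over a hypersurface. We extend the classification to all Gorenstein local rings of codimension at most three that are quotients of regular local rings. The bound is optimal: in codimension four the lattice of thick subcategories need not be distributive. In codimension at most four we determine exactly when Takahashi's statement holds unchanged. We also obtain large families of dominant Gorenstein rings in arbitrary codimension.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a commutative noetherian Gorenstein local ring. Put $e=\operatorname{edim}R$ and $c=\operatorname{codim}R=e-\dim R$. We identify $\underline{\mathrm{CM}}(R)$ with the singularity category $\mathsf D_{\rm sg}(R)$, so that $\Omega=\Sigma^{-1}$. The *stable support* of $M$ is the set of primes $\mathfrak p$ with $M_{\mathfrak p}\ne0$ in $\mathsf D_{\rm sg}(R_{\mathfrak p})$.

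Takahashi's Main Theorem [T1] asserts the following when $c\le1$.

> **(T)** Stable support gives a bijection between the thick subcategories of $\underline{\mathrm{CM}}(R)$ and the specialization-closed subsets of $\operatorname{Sing}R$. The resolving subcategories of $\operatorname{mod}R$ contained in $\mathrm{CM}(R)$ are exactly the preimages of these thick subcategories.

Its second part classifies the subcategories containing $\Omega^{\dim R}k$, assuming $\operatorname{codim}R_{\mathfrak p}\le1$ only for $\mathfrak p\neq\mathfrak m$.

### Previously known results

In a triangulated category, let $\langle M\rangle_1$ consist of the summands of finite sums of shifts of $M$. Let $\langle M\rangle_{n+1}$ consist of the summands of extensions of an object of $\langle M\rangle_1$ by one of $\langle M\rangle_n$. Following [T2, T3], $R$ is *dominant* if $k\in\operatorname{thick}(M)$ for every nonzero $M\in\mathsf D_{\rm sg}(R)$. It is *uniformly dominant* if $k\in\langle M\rangle_n$ for some $n$ independent of $M$.

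* Stevenson [St] classified the thick subcategories over complete intersections; see also Liu–Pollitz [LP]. This covers Gorenstein rings of codimension two that are quotients of regular rings. Dao–Takahashi [DT] showed that over a complete intersection the resolving subcategories contained in $\mathrm{CM}(R)$ are thick.
* Takahashi [T2] extended (T) to rings whose localizations are dominant, building on [NT, DKT].
* Kobayashi–Mifune [KoM] proved that Golod rings are uniformly dominant. Gorenstein Golod rings, however, are hypersurfaces.
* Kimura [Ki] found the first dominant Gorenstein rings that are not hypersurfaces: the artinian ones containing a field with $\mathfrak m^3=0$ and $e\ge3$.

### New results

When $R$ is a quotient of a regular local ring, Section 5 defines an explicit set $\mathbb X$ with a specialization order, a map $\pi\colon\mathbb X\to\operatorname{Sing}R$, and supports $\operatorname{supp}M\subseteq\mathbb X$. The fibre over $\mathfrak p$ is $\mathbb P_{\kappa(\mathfrak p)}^{\operatorname{codim}R_{\mathfrak p}-1}$ if $R_{\mathfrak p}$ is a complete intersection, and one point otherwise. For a hypersurface, $\mathbb X=\operatorname{Sing}R$.

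**Theorem A.** *Let $R$ be a quotient of a regular local ring.*

1. *If $c\le3$, then $\operatorname{supp}$ gives a bijection between the thick subcategories of $\underline{\mathrm{CM}}(R)$ and the specialization-closed subsets of $\mathbb X$. The resolving subcategories contained in $\mathrm{CM}(R)$ are exactly the preimages of the thick subcategories.*
2. *If $\operatorname{codim}R_{\mathfrak p}\le3$ for all $\mathfrak p\ne\mathfrak m$, the same holds for the subcategories containing $\Omega^{\dim R}k$, with $\mathbb X\setminus\pi^{-1}(\mathfrak m)$ in place of $\mathbb X$.*

Let $K$ be the Koszul complex on a minimal generating set of $\mathfrak m$, and let $H=H(K)$ be its homology algebra.

**Theorem B.** *If $1\le c\le4$, the following are equivalent.*

1. *$R$ is dominant.*
2. *$k\in\langle M\rangle_{4(e+1)}$ for every nonzero $M\in\mathsf D_{\rm sg}(R)$.*
3. *Some nonzero $x\in H_1$ satisfies $xH_1=0$.*

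*For $c=3$, these conditions hold if and only if $R$ is not a complete intersection.*

**Corollary C.** *Suppose $\operatorname{codim}R_{\mathfrak p}\le4$ for all $\mathfrak p$. Then (T) holds if and only if every singular $R_{\mathfrak p}$ satisfies condition (3) of Theorem B.*

The next result has no upper bound on the codimension.

**Theorem D.** *Let $R$ be artinian with $e\ge3$. Then $R$ is uniformly dominant, and so satisfies (T), in each of the following cases.*

1. *$R=Q/I$ with $(Q,\mathfrak n)$ regular local, $I\subseteq\mathfrak n^t$ for some $t\ge2$, some minimal generator of $I$ lies in $\mathfrak n^d$ with $d\geq t$, and $\mathfrak m^{2t+d-3}=0$.*
2. *$\mathfrak m=\mathfrak a+\mathfrak b$ for ideals $\mathfrak a,\mathfrak b\subsetneq\mathfrak m$ with $\mathfrak a\mathfrak b=0$.*

The case $t=d=2$ of (1) gives Kimura's result, with uniformity and without a coefficient field. Taking $t=d=\lfloor s/2\rfloor+1$ covers every compressed Gorenstein ring with $e\geq3$ and socle degree $s\ne3$. The exponent in (1) is sharp: $k[x,y,z]/(x^t,y^t,z^d)$ has $\mathfrak m^{2t+d-2}=0$ and is not dominant. Part (2) covers all nontrivial connected sums over $k$ with $e\ge3$.

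**Theorem E.** *Over every field there is an artinian Gorenstein algebra of codimension four for which the lattice of thick subcategories of $\underline{\mathrm{CM}}(R)$ is not distributive.*

Specialization-closed subsets always form a distributive lattice. So Theorem A(1) cannot be extended to codimension four, whatever space replaces $\mathbb X$.

The main step, in Section 2, is to find irreducible morphisms between shifts of $k$ in the singularity category of the dg algebra $K$. We use the following observation several times.

**Lemma 1.1.** *Let $X\xrightarrow{u}Y\xrightarrow{v}Z\to\Sigma X$ be a triangle. If $u$ factors through $M$ and $v$ factors through $N$, then $Y$ is a summand of an object $P$ in a triangle $M\to P\to N\to\Sigma M$.*

*Proof.* Let $F\to Y$ be the fibre of the given map $Y\to N$. It is killed by $v$, so it factors through $u$, hence through the given map $M\to Y$. The homotopy pushout $P$ of $Y\leftarrow F\to M$ lies in a triangle as stated. The maps $\mathrm{id}_Y$ and $M\to Y$ agree on $F$, so they induce a left inverse of $Y\to P$. ∎

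## 2. A criterion for dominance

In this section $c\ge3$. Put $h=\dim_kH_1$, so $h\ge c$.

Let $\mathcal D$ be the derived category of dg $K$-modules whose total homology is finite-dimensional over $H_0=k$. It is $k$-linear, since elements of $\mathfrak m$ act null-homotopically. Call the objects of $\operatorname{thick}(K)$ *perfect*, and put $\mathcal S=\mathcal D/\operatorname{thick}(K)$. We write $\operatorname{Hom}(M,N)$ for morphisms in $\mathcal D$ and $[M,N]$ for morphisms in $\mathcal S$. Gradings are homological, and $\tau$ denotes soft truncation.

We use four standard facts.

**(K1)** If $H(M)$ lies in degrees $\ge i$ and $H(N)$ in degrees $\le i$, then $\operatorname{Hom}(M,N)=\operatorname{Hom}_k(H_iM,H_iN)$.

**(K2)** Minimal semifree resolutions show that $M$ is perfect if and only if $\operatorname{Hom}(M,\Sigma^nk)=0$ for $n\gg0$. They also give, for perfect $P$ and each $j$, a triangle $P_{\le j}\to P\to P_{>j}$. Its outer terms are finite iterated extensions of objects $\Sigma^iK$ with $i\le j$ and $i>j$, respectively.

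**(K3)** The triangle $\tau_{\ge1}K\to K\to k$ gives $\operatorname{Hom}(k,\Sigma k)=0$ and $\dim_k\operatorname{Hom}(k,\Sigma^2k)=h$.

**(K4)** By the Avramov–Golod theorem [BH, 3.4.5], $H$ is a Poincaré duality algebra with top degree $c$. Matlis duality over $R$ therefore gives a duality $(-)^\vee$ of $\mathcal D$ with $k^\vee\cong k$ and $\Sigma^cK^\vee\cong K$. It descends to $\mathcal S$. By adjunction, taking $H_c$ gives a bijection
$$\operatorname{Hom}(M,K)\longrightarrow\operatorname{Hom}_k(H_cM,H_c).$$

The next two lemmas are forms of the fundamental-domain description of a Verdier quotient and of Auslander–Reiten duality; compare [IY, J]. We give proofs that need no coefficient field.

**Lemma 2.1.** *Every object of $\mathcal S$ is isomorphic to one with homology in degrees $0,\dots,c$. If $H(M)$ lies in degrees $\le c$ and $H(N)$ in degrees $\ge0$, then $\operatorname{Hom}(M,N)\to[M,N]$ is surjective. It is bijective if in addition $H_cM=0$ or $H_0N=0$.*

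*Proof.* If the lowest homology of an object $X$ has degree $i<0$, replace $X$ by the cone of a map $\Sigma^iK^r\to X$ that is bijective on $H_i$. Repeat until the homology is in nonnegative degrees. If the highest homology then has degree $j>c$, use (K4) to replace $X$ by the fibre of a map $X\to\Sigma^{j-c}K^r$ that is bijective on $H_j$. This lowers $j$ and creates no negative homology. The first assertion follows.

For $M,N$ as stated, $\operatorname{Hom}(M,\Sigma^iK)=0$ for $i>0$, and $\operatorname{Hom}(\Sigma^iK,N)=0$ for $i<0$.

Write a morphism in $[M,N]$ as $s^{-1}u$, where $u\colon M\to N'$ and $N\xrightarrow{s}N'\to P\to\Sigma N$ is a triangle with $P$ perfect. The composite $M\to P$ factors through $P_{\le0}$. The map $P_{\le0}\to P$ lifts to $N'$, because $\operatorname{Hom}(P_{\le0},\Sigma N)=0$. After subtracting the resulting composite $M\to P_{\le0}\to N'$ from $u$, we get a map that factors through $s$. This proves surjectivity.

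A map $M\to N$ that vanishes in $\mathcal S$ factors through a perfect object. By the same two vanishing statements it factors through some $K^r$. It is therefore zero if $H_cM=0$ or $H_0N=0$. ∎

Put $\overline K=\tau_{\le c-1}K$, and let $\theta\colon\overline K\to k$ be the augmentation. The triangle $\Sigma^ck\to K\to\overline K$ shows that $\overline K\cong\Sigma^{c+1}k$ in $\mathcal S$. By Lemma 2.1, $\theta$ is a basis of $[\overline K,k]$.

**Lemma 2.2.** *For every $M\in\mathcal S$, composition*
$$[M,k]\times[\overline K,M]\longrightarrow[\overline K,k]=k\theta$$
*is a perfect pairing of finite-dimensional spaces.*

*Proof.* We may assume that $H(M)$ lies in degrees $0,\dots,c$ and that $K$ is not a summand of $M$ in $\mathcal D$. By Lemma 2.1, $[M,k]$ is a quotient of $\operatorname{Hom}_k(H_0M,k)$, so it is finite-dimensional.

Represent a nonzero element by $a\colon M\to k$ in $\mathcal D$. Choose $b\colon K\to M$ such that $ab$ is the augmentation. If $H_c(b)\ne0$, then $b$ has a left inverse by (K4), which we have excluded. So $H_c(b)=0$, and the composite $\Sigma^ck\to K\to M$ vanishes by (K1). Hence $b$ factors through a map $\bar b\colon\overline K\to M$, and $a\bar b=\theta$.

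This proves nondegeneracy in the first variable. Applying $(-)^\vee$ and shifting gives nondegeneracy in the second. ∎

Put $\varepsilon_n=\dim_k[\Sigma^nk,k]$. The two lemmas and (K3) give
$$\varepsilon_1=\dots=\varepsilon_c=0,\qquad \varepsilon_{c+1}=1,\qquad\varepsilon_{c+3}=h.\tag{2.1}$$

They also give the following.

**(2.2)** *If $[k,\Sigma^nM]=0$ for all $n\ll0$, or $[M,\Sigma^nk]=0$ for all $n\ll0$, then $M=0$ in $\mathcal S$.*

Indeed, in the first case Lemmas 2.1 and 2.2 give $\operatorname{Hom}(M,\Sigma^nk)=[M,\Sigma^nk]=0$ for $n\gg0$, so $M$ is perfect. The second case is the first one for $M^\vee$.

Our criterion is the following condition.

> **(∗)** There is a morphism $\Sigma k\to\overline K$ in $\mathcal D$ that is nonzero on $H_1$.

Assume (∗) for the rest of the section, and put $C=\tau_{\ge1}\overline K$. The morphism in (∗) lifts to $C$, and the lift has a left inverse by (K1). So $\Sigma k$ is a summand of $C$. By (K4) we have $\Sigma^cC^\vee\cong C$, so $\Sigma^{c-1}k$ is also a summand. Since $\operatorname{Hom}(\Sigma^{c-1}k,\Sigma k)=0$, the sum $\Sigma k\oplus\Sigma^{c-1}k$ is a summand of $C$.

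Consider the triangle
$$\overline K\xrightarrow{\theta}k\xrightarrow{f}\Sigma C\longrightarrow\Sigma\overline K.$$
Composing $f$ with a split epimorphism onto $\Sigma^2k\oplus\Sigma^ck$ gives
$$(\eta,\eta')\colon k\longrightarrow\Sigma^2k\oplus\Sigma^ck.$$

The next lemma adapts the classical properties of irreducible morphisms [ARS, Chapter V].

**Lemma 2.3.** *Let $g\colon k\to Y$ be either $\eta$ or $(\eta,\eta')$. Complete it to a triangle $Z\xrightarrow{u}k\xrightarrow{g}Y\xrightarrow{v}\Sigma Z$ in $\mathcal S$.*

1. *If $ga=0$ for some nonzero $a\colon N\to k$, then $v$ factors through $\Sigma N$.*
2. *If $bg=0$ for some nonzero $b\colon Y\to N$, then $u$ factors through $\Sigma^{-1}N$.*

*Proof.* We first show that whenever $g=qp$, either $p$ is a split monomorphism or $q$ is a split epimorphism.

Write $g=\rho f$ with $\rho$ a split epimorphism. Suppose $p$ is not a split monomorphism. Then the map from its fibre to $k$ is nonzero, so $\theta$ factors through that map by Lemma 2.2. Thus $p\theta=0$, and $p=p'f$ for some $p'$. Now $(\rho-qp')f=0$, so $\rho-qp'$ factors through $\Sigma\overline K\cong\Sigma^{c+2}k$. But $[\Sigma^{c+2}k,Y]=0$, since $\varepsilon_c=\varepsilon_2=0$. Hence $\rho=qp'$, and $q$ is a split epimorphism.

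(1) Let $p\colon k\to W$ be the map to the cone of $a$. It is not a split monomorphism, and $g=qp$ for some $q$. So $q$ has a section $s$. Since $vqp=0$, the map $vq$ factors through $\Sigma N$. So does $v=vqs$.

(2) Let $q\colon W\to Y$ be the fibre of $b$. It is not a split epimorphism, and $g=qp$ for some $p$. So $p$ has a retraction $r$. Since $qpu=0$, the map $pu$ factors through $\Sigma^{-1}N$. So does $u=rpu$. ∎

**Theorem 2.4.** *If $c\ge3$ and (∗) holds, then $k\in\langle M\rangle_{4(e+1)}$ for every nonzero $M\in\mathsf D_{\rm sg}(R)$.*

*Proof.* Define $L\in\mathcal S$ by the triangle
$$\Sigma k\longrightarrow L\longrightarrow k\xrightarrow{\eta}\Sigma^2k.\tag{2.3}$$

*Step 1: $k\in\langle L\rangle_2$.* The long exact sequence of (2.3) gives
$$\varepsilon_{n+1}-\varepsilon_{n-1}\le\dim_k[\Sigma^nL,k]\le\varepsilon_n+\varepsilon_{n+1}.$$
By (2.1) and $c\ge3$,
$$\dim_k[\Sigma^{c+2}L,k]\ge h-1\ge2,\qquad\dim_k[\Sigma^cL,k]\le1,\qquad[\Sigma^2L,k]=0.$$
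Composition with $(\eta,\eta')$ maps the first of these spaces to the direct sum of the other two, so it has a nonzero kernel. By Lemma 2.3(1), the map $v\colon\Sigma^2k\oplus\Sigma^ck\to\operatorname{cone}(\eta,\eta')$ factors through a shift of $L$.

The octahedral axiom gives a triangle
$$L\longrightarrow\Sigma^ck\longrightarrow\operatorname{cone}(\eta,\eta')\longrightarrow\Sigma L$$
whose second map is a component of $v$. Lemma 1.1 now gives $k\in\langle L\rangle_2$.

*Step 2: $L\in\langle N\rangle_2$ for every nonzero $N\in\mathcal S$.* Suppose that
$$\eta_*\colon[N,\Sigma^nk]\to[N,\Sigma^{n+2}k]$$
is injective for all $n$. These spaces are finite-dimensional, so $\eta_*$ is bijective for $n\ll0$. Hence $[N,\Sigma^nL]=0$ for $n\ll0$. By Step 1, $[N,\Sigma^nk]=0$ for $n\ll0$, contradicting (2.2). So some $\eta_*$ has a nonzero kernel. By Lemma 2.3(1), the map $\Sigma k\to L$ factors through a shift of $N$.

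Similarly, suppose that $\eta^*\colon[k,\Sigma^{n-2}N]\to[k,\Sigma^nN]$ is injective for all $n$. Then it is bijective for $n\ll0$. Thus $[L,\Sigma^nN]$, and hence $[k,\Sigma^nN]$, vanishes for $n\ll0$. This again contradicts (2.2). By Lemma 2.3(2), the map $L\to k$ factors through a shift of $N$.

Lemma 1.1 applied to (2.3) proves Step 2. Consequently $k\in\langle N\rangle_4$.

*Step 3: return to $R$.* Let $M\in\mathsf D^b(\operatorname{mod}R)$ be nonperfect, and put $N=K\otimes_RM\in\mathcal D$. Since
$$\operatorname{Tor}^R(k,N)\cong(k\otimes_RK)\otimes_k\operatorname{Tor}^R(k,M),$$
$N$ is not perfect over $R$, and hence not over $K$. So $k\in\langle N\rangle_4$ in $\mathcal S$. Restriction of scalars induces an exact functor $\mathcal S\to\mathsf D_{\rm sg}(R)$, and there $N\in\langle M\rangle_{e+1}$. ∎

## 3. Verifying the criterion

### Proof of Theorem B

The implication (2)⇒(1) is clear.

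**(3)⇒(2).** If $c=1$, then $R$ is Golod, and $k\in\langle M\rangle_{e+1}$ by [KoM, Theorem 1.1]. If $c=2$, condition (3) contradicts Poincaré duality. So let $c\in\{3,4\}$. By Theorem 2.4 it suffices to prove (∗).

The class $x$ defines a map $\Sigma K\to K\to\overline K$ that is nonzero on $H_1$. It factors through $\Sigma k$ provided its restriction
$$\alpha\colon\Sigma\tau_{\ge1}K\longrightarrow\overline K$$
vanishes. We have $xH_1=0$. If $c=4$, then also $xH_2=0$, because $(xH_2)H_1=0$. Hence $H(\alpha)=0$.

The source of $\alpha$ has homology in degrees $\ge2$, and its target in degrees $\le3$. After truncation, $\alpha$ therefore factors through a map $X\to Y$ that is zero on homology, where $X$ and $Y$ have homology only in degrees $2$ and $3$. By (K1) this map lifts to $\Sigma^3H_3Y$, and the lift factors through $\Sigma^2H_2X$. Since $\operatorname{Hom}(k,\Sigma k)=0$, it is zero. This proves (∗).

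**(1)⇒(3).** Suppose (3) fails, so that $c\ge2$. We first find $x\in H_1$ such that the complex $(H,x\cdot)$ is exact.

If $R$ is a complete intersection, then $H=\bigwedge H_1$ and any $x\ne0$ works. If $c\le3$, Poincaré duality and the failure of (3) give $H_2=H_1^2$. Then $R$ is a complete intersection by Assmus's theorem [BH, 2.3.11]. Since (3) fails for an exterior algebra on three generators, this also proves the last assertion of Theorem B.

Now let $c=4$, with $R$ not a complete intersection. We use the classification of Kustin and Miller [KM, Theorem 2.2], extended to characteristic two in [Ku]. After extension of scalars to $\bar k$, the space $H_1$ has a basis $x_1,\dots,x_h$ for which the nonzero products $x_ix_j$ with $i<j$ are linearly independent and form one of these lists:

* the empty list;
* $x_1x_2,\ x_1x_3,\ x_2x_3$;
* $x_1x_{p+1},\dots,x_px_{p+1}$, for some $p<h$.

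Condition (3) is unaffected by extension of scalars, and $h\ge4$. So the third case occurs with $p=h-1$. Choose $x\in H_1$, defined over $k$, with nonzero $x_h$-coordinate. Then $\dim_k xH_1=h-1$.

The dimensions of $H_0,\dots,H_4$ are $1,h,2h-2,h,1$. By duality, multiplication by $x$ has successive ranks $1,h-1,h-1,1$. Hence $(H,x\cdot)$ is exact.

In all cases, represent $x$ by a cycle $z\in\mathfrak mK_1$ and form the Tate complex
$$F=\bigoplus_{j\ge0}KT^{(j)},\qquad |T^{(j)}|=2j,\qquad\partial T^{(j)}=zT^{(j-1)}.$$
The spectral sequence of the filtration by $j$ has $E^2=H/xH$, so $F$ has bounded homology. Moreover, $F$ is a minimal complex of free $R$-modules, of rank $2^{e-1}$ in all large degrees. It is therefore nonperfect with bounded Betti numbers.

The complexes with bounded Betti numbers form a thick subcategory containing $R$. If $R$ were dominant, $k$ would have bounded Betti numbers. This forces $c\le1$ by [Av, 8.1.1(3)], a contradiction. ∎

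### A criterion in arbitrary codimension

Recall that a local ring is Golod if and only if its Koszul complex admits a trivial Massey operation [Av, §5.2].

**Proposition 3.1.** *Let $c\ge3$. Suppose that a cycle $z\in K_1$, not a boundary, is annihilated by an ideal $\mathfrak a\subseteq\mathfrak m^2$ with $R/\mathfrak a$ Golod. Then (∗) holds.*

*Proof.* Put $R'=R/\mathfrak a$ and $K'=K/\mathfrak aK$. Golod's resolution of $k$ over $R'$ [Av, 5.2.2] is a dg $K'$-module $G=K'\otimes_{R'}T(V)$, where $V$ is a finite graded free $R'$-module. It satisfies $G/K'\cong G\otimes_{R'}V$ as dg $K'$-modules, with zero differential on $V$. Hence the fibre $J$ of $K'\to k$ is a direct sum of shifts of $k$ in $\mathcal D$.

Multiplication by $z$ gives a map $\Sigma K'\to K$. Every composite $\Sigma^jk\to K\to\overline K$ vanishes, by (K4) if $j\ne c$ and by (K1) if $j=c$. So $\Sigma K'\to\overline K$ vanishes on $\Sigma J$, and therefore factors through $\Sigma k$. The resulting map hits the class of $z$ in $H_1$. ∎

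**Proof of Theorem D(1).** Write the given generator as $\sum a_iX_i$, where the $X_i$ minimally generate $\mathfrak n$ and $a_i\in\mathfrak n^{d-1}$. The $a_i$ define a cycle $z\in\mathfrak m^{d-1}K_1$ with nonzero class in $H_1\cong I/\mathfrak nI$. This cycle is annihilated by $\mathfrak m^{2t-2}$.

By Proposition 3.1 and Theorem 2.4, it remains to see that $R'=R/\mathfrak m^{2t-2}$ is Golod. This observation goes back to Löfwall [L]. Let $K'$ be the Koszul complex of $R'$. The map $R'\to Q/\mathfrak n^{t-1}$ factors through $Q/\mathfrak n^t$. The Koszul homology of $Q/\mathfrak n^t$ in positive degrees is represented by cycles with coefficients in $\mathfrak n^{t-1}$. So $K'\to K'/\mathfrak m^{t-1}K'$ is zero on $H_{\geq1}$, and $H_{\ge1}(K')$ is represented by cycles in $\mathfrak m^{t-1}K'$. All products of such cycles are zero, which gives a trivial Massey operation. ∎

## 4. Connected sums

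**Proof of Theorem D(2).** We show that $k\in\langle M\rangle_6$ for every nonfree finitely generated module $M$.

Put $\mathfrak s=\operatorname{soc}R$. Both $\mathfrak a$ and $\mathfrak b$ are nonzero, so $\mathfrak a\cap\mathfrak b=\mathfrak s$. Counting lengths gives $(0:\mathfrak a)=\mathfrak b$ and $(0:\mathfrak b)=\mathfrak a$. Neither ideal lies in $\mathfrak m^2$, by Nakayama's lemma. Also $\mathfrak m/\mathfrak s=\mathfrak a/\mathfrak s\oplus\mathfrak b/\mathfrak s$. Since $e\ge3$, we may assume that $S=R/\mathfrak b$, with maximal ideal $\mathfrak m_S\cong\mathfrak a/\mathfrak s$, has embedding dimension at least two.

*Step 1: $k\in\langle R/\mathfrak a\oplus R/\mathfrak b\rangle_3$.* We show that $k$ is a summand of $\Omega^2_S\mathfrak a$; compare [KV].

Choose minimal generators $x_1,\dots,x_r$ of $\mathfrak a$ such that $x_1,x_2$ are independent in $\mathfrak m_S/\mathfrak m_S^2$. The relation $(x_2,-x_1,0,\dots,0)$ is a minimal relation over $S$. So there is an exact sequence
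$$0\to W\to S^p\xrightarrow{\partial}S^r\to\mathfrak a\to0$$
in which $\partial$ is a minimal presentation with this first column.

Lift $\partial$ to a matrix with entries in $\mathfrak a$, keeping the first column. The lift induces a map $\psi\colon(\mathfrak a/\mathfrak s)^p\to R^r$. We have $W\subseteq(\mathfrak a/\mathfrak s)^p$ and
$$\psi(W)\subseteq\mathfrak aR^r\cap\mathfrak bR^r\cong k^r.$$

Since $x_1\notin\mathfrak m^2+\mathfrak b$, there is $y\in(0:\mathfrak m^2+\mathfrak b)\subseteq\mathfrak a$ with $yx_1\ne0$. The element $(\bar y,0,\dots,0)$ lies in the socle of $W$ and has nonzero image under $\psi$. Thus $k$ is a summand of $W$. As $\mathfrak a=\Omega_R(R/\mathfrak a)$, Step 1 follows.

*Step 2: both maps $R/\mathfrak a\to k$ and $R/\mathfrak b\to k$ factor through syzygies of $M$.* Let $F$ be the minimal resolution of $M$, with ranks $\beta_i$. For $i\geq1$ put $N_i=\Omega^iM\subseteq\mathfrak mF_{i-1}$. Suppose that no $N_i$ has a minimal generator annihilated by $\mathfrak a$ or by $\mathfrak b$.

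Write $u\in N_{i+1}$ as $u'+u''$ with $u'\in\mathfrak aF_i$ and $u''\in\mathfrak bF_i$. Then $u\mapsto\partial u'=-\partial u''$ is a well-defined map
$$N_{i+1}\longrightarrow\mathfrak aN_i\cap\mathfrak bN_i\subseteq\mathfrak sF_{i-1}.$$
By our supposition its kernel lies in $\mathfrak mN_{i+1}$. Hence $\beta_{i+1}\le\beta_{i-1}$. For $i\gg0$ equality holds, and then $\mathfrak aN_i\cap\mathfrak bN_i=\mathfrak sF_{i-1}$.

For such $i$, the supposition also gives $N_i\cap\mathfrak aF_{i-1}\subseteq\mathfrak mN_i=\mathfrak aN_i+\mathfrak bN_i$. Therefore
$$N_i\cap\mathfrak aF_{i-1}\subseteq\mathfrak aN_i+\mathfrak sF_{i-1}=\mathfrak aN_i.$$
This says that $\operatorname{Tor}_i^R(M,R/\mathfrak a)=0$, and the same holds for $\mathfrak b$. By Step 1, $\operatorname{Tor}_i^R(M,k)=0$ for $i\gg0$, a contradiction.

So some $N_i$ has a minimal generator annihilated by one of the two ideals, say $\mathfrak b$. Lift it to a basis element $w\in F_i$, and choose $y\in\mathfrak b\setminus\mathfrak m^2$. Then $yw$ is a minimal generator of $N_{i+1}$ annihilated by $\mathfrak a$. These two generators give the required factorizations.

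*Step 3.* Apply Step 2 to $\operatorname{Hom}_R(M,R)$ and dualize. The inclusion $\mathfrak s\to\mathfrak b$ then factors through a cosyzygy of $M$. So its suspension $R/\mathfrak s\to R/\mathfrak b$ factors through a shift of $M$ in the stable category.

The first map in the exact sequence
$$0\to\mathfrak a/\mathfrak s\to R/\mathfrak b\to k\to0$$
factors through $R/\mathfrak s\to R/\mathfrak b$. Thus both maps factor through shifts of $M$, and $R/\mathfrak b\in\langle M\rangle_2$ by Lemma 1.1. Likewise $R/\mathfrak a\in\langle M\rangle_2$. Step 1 finishes the proof. ∎

## 5. The classification

### 5.1. Localization

Call a subcategory $\mathcal X\subseteq\mathsf D_{\rm sg}(R)$ *resolving* if it contains $0$ and is closed under summands, extensions and $\Sigma^{-1}$. Such subcategories correspond to the resolving subcategories of $\operatorname{mod}R$ contained in $\mathrm{CM}(R)$. Let $\mathcal X_{\mathfrak p}$ consist of the summands of localizations of objects of $\mathcal X$. It is resolving by [T1, Lemma 4.8].

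By [T1, Corollary 2.6], the objects with stable support in $\{\mathfrak m\}$ form the closure of $\Omega^{\dim R}k$ under extensions and summands. This class is invariant under shifts. Hence:

**(5.1)** *A resolving subcategory containing one shift of $k$ contains every object with stable support in $\{\mathfrak m\}$.*

The next two lemmas are variants of arguments in [T1, T2].

**Lemma 5.1.** *If $R$ is dominant, every nonzero resolving subcategory $\mathcal X$ contains $k$.*

*Proof.* The objects $N$ with $\Sigma^{-n}N\in\mathcal X$ for all $n\gg0$ form a thick subcategory containing $\mathcal X$. It contains $k$ by dominance. Now apply (5.1). ∎

**Lemma 5.2.** *If $\mathcal X$ is resolving and $M\notin\mathcal X$, there is a prime $\mathfrak q$ with $M_{\mathfrak q}\notin\mathcal X_{\mathfrak q}$ and $\kappa(\mathfrak q)\notin\mathcal X_{\mathfrak q}$.*

*Proof.* Choose $\mathfrak q$ minimal with $M_{\mathfrak q}\notin\mathcal X_{\mathfrak q}$, and localize at it. It then suffices to prove the following: if $k\in\mathcal X$ and $N_{\mathfrak p}\in\mathcal X_{\mathfrak p}$ for all $\mathfrak p\ne\mathfrak m$, then $N\in\mathcal X$.

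We induct on the dimension of the stable support of $N$. If the support lies in $\{\mathfrak m\}$, use (5.1). Otherwise consider the ideal of all $x\in R$ such that $x\cdot\mathrm{id}_N$ factors through an object of $\mathcal X$. Stable Hom commutes with localization, so this ideal contains a power of $\mathfrak m$. Choose $x\in\mathfrak m$ in this ideal and outside the minimal primes of the support of $N$.

In the triangle $\Sigma^{-1}N\to N'\to N\xrightarrow{x}N$, the object $N'$ satisfies the same hypothesis as $N$ and has support of smaller dimension. So $N'\in\mathcal X$. Lemma 1.1, applied to $N'\to N\xrightarrow{x}N$, gives $N\in\mathcal X$. ∎

### 5.2. The space $\mathbb X$

Let $R=Q/I$ with $Q$ regular local. Let $U$ be the set of primes at which $R$ is a complete intersection; it is closed under generalization. Put
$$A=\operatorname{Sym}_R\operatorname{Hom}_R(I/I^2,R),\qquad\pi\colon\operatorname{Proj}A\to\operatorname{Spec}R.$$
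Let $\mathfrak p\in U$ have preimage $\mathfrak P$ in $Q$. The fibre of $\pi$ over $\mathfrak p$ is the projective space of lines in $I\otimes_Q\kappa(\mathfrak p)$. Let $\mathbb Y_{\mathfrak p}$ be its linear subspace defined by
$$\ker\big(I\otimes_Q\kappa(\mathfrak p)\longrightarrow\mathfrak PQ_{\mathfrak P}/\mathfrak P^2Q_{\mathfrak P}\big).$$
This kernel has dimension $\operatorname{codim}R_{\mathfrak p}$. Define
$$\mathbb Y=\bigcup_{\mathfrak p\in U}\mathbb Y_{\mathfrak p},\qquad\mathbb X=\mathbb Y\sqcup(\operatorname{Sing}R\setminus U),$$
and let $\pi$ be the inclusion on the second part. We say that $y$ is a *specialization* of $x$ in either of two cases:

* $x,y\in\mathbb Y$, and $y$ is a specialization of $x$ in $\operatorname{Proj}A$;
* $y\notin\mathbb Y$, and $\pi(x)\subseteq\pi(y)$.

To define supports, let $M\in\mathsf D^b(\operatorname{mod}R)$ and lift the matrices of a free resolution of $M$ to $Q$. The square of the lifted differential has entries in $I$. Applying $\lambda\in A_1$ to these entries gives a chain map, and so a morphism $M\to\Sigma^2M$. For $\chi\in A_j$, choose an expression of $\chi$ as a polynomial in elements of $A_1$. This gives a morphism $\chi_M\colon M\to\Sigma^{2j}M$.

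For $\mathfrak p\in U$, the ideal $I_{\mathfrak P}$ is generated by a regular sequence $f_1,\dots,f_n$. Then $A_{\mathfrak p}=R_{\mathfrak p}[\chi_1,\dots,\chi_n]$ is the ring of Eisenbud operators, and $\chi_M$ localizes to the usual action of $\chi$. These operators act centrally, and all graded Ext modules over $R_{\mathfrak p}$ are finitely generated over $A_{\mathfrak p}$ [Av, §9.1]. Put
$$\operatorname{supp}M=\bigcup_{\mathfrak p\in U}\{x\in\mathbb Y_{\mathfrak p}:\operatorname{Ext}^*_{R_{\mathfrak p}}(M_{\mathfrak p},M_{\mathfrak p})_x\ne0\}\ \cup\ \{\mathfrak p\notin U:M_{\mathfrak p}\text{ is not perfect}\}.$$
The support of a subcategory is the union of the supports of its objects.

We use Stevenson's theorem [St, Corollary 10.5], in its formulation by cohomological supports [LP, Corollary 4.4].

> For $\mathfrak p\in U$, the support of $\operatorname{Ext}^*(M,M)$ in $\operatorname{Proj}A_{\mathfrak p}$ gives a bijection between the thick subcategories of $\mathsf D_{\rm sg}(R_{\mathfrak p})$ and the specialization-closed subsets of the singular locus of the hypersurface $\sum f_i\chi_i=0$ in $\mathbb P^{n-1}_{Q_{\mathfrak P}}$. The inverse sends a subset to the objects supported in it.

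This singular locus is $\bigcup_{\mathfrak q\subseteq\mathfrak p}\mathbb Y_{\mathfrak q}$. Indeed, a point $y$ of the hypersurface is singular exactly when it lies over a prime $\mathfrak Q\supseteq I$ and $\sum f_i\otimes\chi_i$ vanishes in $(\mathfrak Q/\mathfrak Q^2)\otimes\kappa(y)$.

It follows that $\operatorname{supp}M$ is specialization-closed and that $\pi(\operatorname{supp}M)$ is the stable support of $M$. Also, the objects supported in a given subset of $\mathbb X$ form a thick subcategory. Finally, the long exact sequence of Ext and Nakayama's lemma give the standard formula (compare [AI])
$$\operatorname{supp}(\operatorname{cone}\chi_M)\cap\mathbb Y=\operatorname{supp}M\cap\mathbb Y\cap V(\chi).\tag{5.2}$$

**Lemma 5.3.** *For each $x\in\mathbb X$, there is an object whose support is the set of specializations of $x$.*

*Proof.* Put $\mathfrak p=\pi(x)$. If $\mathfrak p\notin U$, take $R/\mathfrak p$.

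Suppose $\mathfrak p\in U$. By Stevenson's theorem, $x$ lies in the support of some object over $R_{\mathfrak p}$. Tensor that object with the Koszul complex on generators of $\mathfrak p$. The result lies in $\operatorname{thick}\kappa(\mathfrak p)$, and its support still contains $x$ by (5.2). Hence $x\in\operatorname{supp}(R/\mathfrak p)$.

Starting from $R/\mathfrak p$, take successive cones on homogeneous generators of the prime ideal $x\subset A$, and call the result $M$. By (5.2), $\operatorname{supp}M\cap\mathbb Y$ consists of the specializations of $x$ in $\mathbb Y$. In particular, $M_{\mathfrak p}$ is not perfect. Since $M_{\mathfrak q}=0$ for $\mathfrak q\not\supseteq\mathfrak p$, the stable support of $M$ is $V(\mathfrak p)$. So the support is also correct outside $\mathbb Y$. ∎

**Lemma 5.4** (Dao–Takahashi [DT]). *For $\mathfrak p\in U$, every resolving subcategory $\mathcal X$ of $\mathsf D_{\rm sg}(R_{\mathfrak p})$ is thick.*

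*Proof.* Let $M_0\in\mathcal X$, and define $M_i=\operatorname{cone}(\chi_i\colon\Sigma^{-2}M_{i-1}\to M_{i-1})$ for $1\le i\le n$. Each $M_i$ lies in $\mathcal X$, and $M_n=0$ by (5.2). If all shifts of $M_i$ lie in $\mathcal X$, the triangles $\Sigma^{j-2}M_{i-1}\to\Sigma^jM_{i-1}\to\Sigma^jM_i$ show by induction on $j$ that all shifts of $M_{i-1}$ do. Hence all shifts of $M_0$ lie in $\mathcal X$. ∎

### 5.3. Proofs of Theorem A and Corollary C

**Proof of Theorem A.** (1) A minimal regular presentation of $R$ shows that $\operatorname{codim}R_{\mathfrak p}\le c\le3$ for all $\mathfrak p$. Gorenstein rings of codimension at most two are complete intersections. So Theorem B shows that $R_{\mathfrak p}$ is dominant for every $\mathfrak p\notin U$.

Let $\mathcal X$ be resolving, and let $\operatorname{supp}M\subseteq\operatorname{supp}\mathcal X$. Suppose $M\notin\mathcal X$, and take $\mathfrak q$ as in Lemma 5.2.

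If $\mathfrak q\in U$, then $\mathcal X_{\mathfrak q}$ is thick by Lemma 5.4. Stevenson's theorem gives $M_{\mathfrak q}\in\mathcal X_{\mathfrak q}$, a contradiction.

If $\mathfrak q\notin U$, then $\mathfrak q\in\operatorname{supp}M$, so $\mathcal X_{\mathfrak q}\ne0$. Lemma 5.1 gives $\kappa(\mathfrak q)\in\mathcal X_{\mathfrak q}$, again a contradiction.

Thus $\mathcal X=\{M:\operatorname{supp}M\subseteq\operatorname{supp}\mathcal X\}$. In particular, $\mathcal X$ is thick and is determined by its support. By Lemma 5.3, every specialization-closed subset occurs as a support.

(2) By (5.1), a resolving subcategory containing $\Omega^{\dim R}k$ contains $k$. So the prime supplied by Lemma 5.2 differs from $\mathfrak m$. The same proof now applies, with all supports intersected with $\mathbb X\setminus\pi^{-1}(\mathfrak m)$. ∎

The bound on the codimension was used only to show that $R_{\mathfrak p}$ is dominant for $\mathfrak p\notin U$. The classification therefore holds whenever each localization of $R$ is a complete intersection or dominant.

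**Proof of Corollary C.** By Theorem B, it suffices to show that (T) holds exactly when all $R_{\mathfrak p}$ are dominant.

If they are, repeat the last proof with $U$ replaced by $\emptyset$ and $\mathbb X$ by $\operatorname{Sing}R$. No regular presentation is then needed.

Conversely, assume (T), and let $M_{\mathfrak p}$ be a nonzero object of $\mathsf D_{\rm sg}(R_{\mathfrak p})$. The stable support of $M$ contains $V(\mathfrak p)$, so $R/\mathfrak p\in\operatorname{thick}(M)$. Localizing gives $\kappa(\mathfrak p)\in\operatorname{thick}(M_{\mathfrak p})$. ∎

**Example.** Let $R$ be a localization of $k[X]/I_{n-1}(X)$ at a prime, where $X$ is a generic $n\times n$ matrix and $n\ge3$. After inverting a suitable minor, each singular localization of $R$ is defined by the submaximal minors of a generic $m\times m$ matrix with $m\geq3$ and entries in the maximal ideal. Its minimal resolution is a Gulliksen–Negård complex, of length four. There $\operatorname{Tor}_1$ has internal degree $m-1$ and $\operatorname{Tor}_2$ has internal degree $m$, so $H_1^2=0$. Hence (T) holds for all these rings, in every characteristic.

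## 6. Failure of distributivity in codimension four

**Proof of Theorem E.** Let
$$S=k[x,y,w]/(x^2,\ xy,\ yw,\ w^2,\ y^2-xw),\qquad R=S[z]/(z^2).$$
The ring $S$ is Gorenstein with Hilbert function $(1,3,1)$, so $R$ is artinian Gorenstein of codimension four. Let $\mathfrak n$ be the maximal ideal of $S$.

Call an $R$-module *minimal* if it is a finite free $S$-module $F$ on which $z$ acts by a matrix $\varphi$ with entries in $\mathfrak n$. Write it as $(F,\varphi)$. Such modules have no $R$-free summands, and their summands are again minimal. By the Krull–Schmidt theorem, stably isomorphic minimal modules are isomorphic.

The coefficients of $x,y,w$ in $\varphi$ modulo $\mathfrak n^2$ make $F/\mathfrak nF$ a module over the free algebra $\Lambda=k\langle X,Y,W\rangle$. Denote it by $\ell(F,\varphi)$; this defines a functor. For a $\Lambda$-module $V$, let $V^-$ be obtained by changing the signs of the three operators.

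Let $\mathcal W$ be a class of finite-dimensional $\Lambda$-modules closed under kernels, cokernels, extensions and $V\mapsto V^-$. Let $\mathcal T(\mathcal W)$ consist of the objects stably isomorphic to a minimal module $M$ with $\ell(M)\in\mathcal W$. We claim that $\mathcal T(\mathcal W)$ is thick.

It is closed under summands. It is closed under shifts because $\Sigma^{\pm1}(F,\varphi)\cong(F,-\varphi)$. The cone of $u\colon(F,\varphi)\to(G,\psi)$ is $G\oplus F$, with
$$z(g,f)=(\psi g+uf,\,-\varphi f).$$
Choose decompositions into free $S$-modules such that $u=u_1\oplus u_2\colon F_1\oplus F_2\to G_1\oplus G_2$, with $u_1$ invertible and $u_2\equiv0$ modulo $\mathfrak n$. The submodule $F_1\oplus zF_1$ of the cone is $R$-free. The quotient $N$ is therefore stably isomorphic to the cone, and $N\cong G_2\oplus F_2$ over $S$.

The image of $F_1$ in $N$ is zero, and the image of $G_1$ lies in $\mathfrak nN$. Hence, modulo $\mathfrak n^2$, the element $z$ acts on $N$ by
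$$\begin{pmatrix}\psi_{22}&u_2\\0&-\varphi_{22}\end{pmatrix}.$$
So $N$ is minimal, and there is an exact sequence
$$0\to\operatorname{coker}\ell(u)\to\ell(N)\to(\ker\ell(u))^-\to0.$$
This proves the claim.

Since $x^2=xy=0$, we have minimal modules
$$M_0=(S,0),\qquad M_1=(S,x),\qquad M_2=\left(S^2,\begin{pmatrix}0&y\\0&x\end{pmatrix}\right),$$
and an exact sequence $0\to M_0\to M_2\to M_1\to0$.

Put $V_i=\ell(M_i)$. A direct check shows that $\operatorname{End}_\Lambda(V_i)=k$. If $i=0$ or $\operatorname{char}k=2$, then $V_i^-=V_i$. Otherwise there are no nonzero maps between $V_i$ and $V_i^-$ in either direction: $V_i$ is generated by a vector fixed by $X$, and $1$ is not an eigenvalue of $X$ on $V_i^-$.

The modules filtered by a set of pairwise Hom-orthogonal modules with endomorphism ring $k$ are closed under kernels, cokernels and extensions [Ri, 1.2]. So the modules filtered by $V_i$ and $V_i^-$ form a class $\mathcal W_i$ as above. Put $\mathcal T_i=\mathcal T(\mathcal W_i)$.

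The operator $X$ is nilpotent on every module in $\mathcal W_0$, and on no nonzero module in $\mathcal W_1$ or $\mathcal W_2$. Therefore
$$\mathcal T_0\cap\mathcal T_1=\mathcal T_0\cap\mathcal T_2=0.$$
The exact sequence above shows that the nonzero object $M_0$ lies in $\mathcal T_0\cap\operatorname{thick}(\mathcal T_1,\mathcal T_2)$. Hence the lattice is not distributive. ∎
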